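\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
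\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title[From BGK to isothermal Euler, beyond shocks]{From the BGK equation to the isothermal Euler--alignment system: the hydrodynamic limit with shocks and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the BGK equation with Gaussian equilibria of fixed temperature in one space dimension, with or without a Cucker--Smale alignment force. As the relaxation time tends to zero, its solutions are shown to converge strongly, along subsequences and for all times, to entropy weak solutions of the isothermal Euler--alignment system. The data may be large, discontinuous and far from equilibrium, and may contain vacuum. No uniform bound is assumed on the solutions. The main ingredient is an exponentially weighted $H$-theorem, uniform in the relaxation time.
\end{abstract}

\maketitle

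\section{Introduction}

Hydrodynamic descriptions of flocks are obtained from particle systems, such as that of Cucker and Smale \cite{CS}, by way of a kinetic equation. When the individuals are subject to strong noise and strong local alignment, the resulting system in one space dimension is
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2+\rho)=\displaystyle\int_\R K(x,x')\rho(x)\rho(x')\big(u(x')-u(x)\big)\,dx'.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity and $m=\rho u$ the momentum. Throughout, the kernel $K$ is \emph{nonnegative, symmetric, bounded and Lipschitz continuous}. The choice $K=0$ gives the equations of isothermal gas dynamics.

Weak solutions of \eqref{euler} with $K=1$ were constructed by Amadori and Christoforou \cite{AC}; see \cite{ACC} for the decay of entropy solutions with other kernels. The justification of the model is the theorem of Karper, Mellet and Trivisa \cite{KMT}, who derived it from a kinetic equation for as long as the solution of \eqref{euler} remains smooth. Solutions with shocks lie outside the range of that theorem. The purpose of this article is to derive \eqref{euler} from a kinetic equation for all times and for large data.

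We consider
\begin{equation}\label{bgk}
\partial_tf+\xi\partial_xf+\partial_\xi(Lf)=\frac1\eps(M-f),\qquad f|_{t=0}=f_0^\eps,\qquad 0<\eps\le1,
\end{equation}
for $f=f^\eps(t,x,\xi)\ge0$, $(x,\xi)\in\R^2$. The local Maxwellian is $M=M_U$, where
\[
M_U(\xi)=\frac{\rho}{\sqrt{2\pi}}\,e^{-(\xi-u)^2/2},\qquad U=(\rho,u),\qquad(\rho,\rho u)=\int(1,\xi)f\,d\xi,
\]
with $u=0$ if $\rho=0$. The Cucker--Smale force is
\[
L=b-a\xi,\qquad (a,b)(t,x)=\int K(x,x')\,(\rho,m)(t,x')\,dx'.
\]
The right hand side of \eqref{bgk} is the isothermal operator of Bhatnagar, Gross and Krook \cite{BGK}: at rate $1/\eps$, each individual adopts the local mean velocity up to a Gaussian error. It is the jump counterpart of the Fokker--Planck operator of \cite{KMT}, with the same equilibria, conservation laws and entropy. Our only condition on the size of the data $f_0^\eps\ge0$ is that, for some $\sigma>0$,
\begin{equation}\label{data}
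\sup_\eps\cN(f_0^\eps)<\infty,\qquad \cN(f):=\iint\big[x^2f+(f+f^2)\cosh(\sigma\xi)\big]\,dx\,d\xi .
\end{equation}
By a \emph{solution} of \eqref{bgk} we mean a nonnegative distributional solution $f\in C([0,\infty);L^1(\R^2))$ with $\cN(f(t))$ locally bounded in $t$, by constants that may depend on $\eps$. Solutions exist by Proposition \ref{p:exist}.

The physical entropy pair of \eqref{euler} is $\eta_*=\frac12\rho u^2+\rho\ln\rho$, $q_*=u(\eta_*+\rho)$.

\begin{definition}\label{d:sol}
Let $\rho\ge0$, $\rho(1+u^2+|\ln\rho|)\in L^\infty_{loc}([0,\infty);L^1(\R))$ and $q_*\in L^1_{loc}$. The pair $(\rho,m)$, $m=\rho u$, is an \emph{entropy weak solution} of \eqref{euler} with data $(\rho_0,m_0)$ if
\begin{itemize}
\item[(a)] for all $\phi\in C_c^\infty([0,\infty)\times\R)$,
\begin{gather*}
\iint(\rho\phi_t+m\phi_x)\,dx\,dt+\int\rho_0\phi(0,\cdot)\,dx=0,\\
\iint\big(m\phi_t+(\rho u^2+\rho)\phi_x+(b\rho-am)\phi\big)\,dx\,dt+\int m_0\phi(0,\cdot)\,dx=0;
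\end{gather*}
\item[(b)] $\partial_t\eta_*+\partial_xq_*\le u(b\rho-am)$ in the sense of distributions on $(0,\infty)\times\R$.
\end{itemize}
\end{definition}

Our first main result is the global hydrodynamic limit.

\begin{theorem}\label{T1}
Assume \eqref{data} and that $\int(1,\xi)f_0^\eps\,d\xi\to(\rho_0,m_0)$ in the sense of distributions. Let $f^\eps$ be any solutions of \eqref{bgk}. Then every sequence $\eps\to0$ has a subsequence along which, for all $T>0$,
\[
f^\eps\to M_{(\rho,u)}\ \text{ in }L^1((0,T)\times\R^2),\qquad(\rho^\eps,m^\eps)\to(\rho,m)\ \text{ in }L^1((0,T)\times\R),
\]
where $(\rho,m)$ is an entropy weak solution of \eqref{euler} with data $(\rho_0,m_0)$. If $f_0^\eps\to M_{(\rho_0,u_0)}$ in $L^1$, then the entropy inequality holds up to $t=0$, with initial value $\eta_*(\rho_0,u_0)$.
\end{theorem}

\begin{remark}
With $f_0^\eps=M_{(\rho_0,u_0)}$, the theorem covers all bounded, compactly supported $(\rho_0,u_0)$, and in particular the data of \cite{AC}. The confined solutions \emph{with concentration} of \cite{AC} satisfy the momentum equation with nonzero measures on the two free boundaries. They do not satisfy (a), so they are not limits of \eqref{bgk}.
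\end{remark}

To our knowledge, Theorem \ref{T1} is new also for $K=0$. Most derivations of compressible Euler systems use relative entropy and stop at the first shock; see \cite{BV,KMT,CK,Al}, and \cite{CH} for a BGK model with alignment. For the Boltzmann equation, limits with shocks are known near special wave patterns of small amplitude \cite{Yu,HWWY,CKK}. The closest results for large data are those of Berthelin and Bouchut \cite{BB1,BB2}, who used compensated compactness \cite{Ta,CLL} for vector BGK models of isentropic gases with $\gamma>1$, in the $L^\infty$ framework. The model of \cite{BB1} is built to have a family of kinetic entropies and invariant regions. The idea of controlling many entropy productions by one dissipation is used in \cite{BB2}.

For \eqref{bgk} one has a single $H$-theorem and no known invariant region. For $\gamma>1$, such a lack of bounds can be overcome in viscous limits by using entropies whose Hessian is dominated by that of the energy \cite{CP}. For the isothermal gas, the natural entropies are those of Huang and Wang \cite{HW} (see also \cite{LS}),
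\begin{equation}\label{pk}
\rho^pe^{ku},\qquad p=1+\kappa>1,\qquad k^2=p\kappa .
\end{equation}
Their Hessian carries, relative to that of $\eta_*$, the unbounded weight $\rho^\kappa e^{ku}$. We therefore need a dissipation estimate with this weight. It is our second main result.

\begin{theorem}\label{T2}
Assume \eqref{data} and let $T>0$. There is $k_0>0$ such that, for $0<|k|\le k_0$ and $p,\kappa$ as in \eqref{pk}, all solutions of \eqref{bgk} satisfy
\[
\sup_{t\le T}\iint f^pe^{k\xi}\,dx\,d\xi+\frac1\eps\int_0^T\!\!\iint(f^\kappa-M^\kappa)(f-M)e^{k\xi}\,dx\,d\xi\,dt\le C_k .
\]
The constants $k_0$ and $C_k$ do not depend on $\eps$.
\end{theorem}

The starting point is that $f^pe^{k\xi}$, evaluated on Maxwellians, gives exactly the entropy \eqref{pk} and its flux. Its production has no sign: it consists of a quadratic dissipation of size $k^2$ and a term of size $k^3$ that is linear in $f-M$. We cancel the linear term by a corrector, built from local reference states on cylinders of size $\eps$ that move with the flow. This is a truncated and localized form of the relative entropy of Dafermos \cite{Da}. What remains is quadratic in the oscillation of $U$ at scale $\eps$. We bound it by the dissipation through the commutator $[\partial_\xi,\partial_t+\xi\partial_x]=\partial_x$, as in hypoelliptic estimates \cite{Bo}, combined with a reverse Poincar\'e inequality for differences of Gaussians.

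The Young measures that arise have unbounded support, and only small values of $k$ are available. As in \cite{HW}, we reduce them by analytic continuation in the parameter. Here the continuation comes from L\"owner's theorem rather than from $L^\infty$ bounds.

Some questions remain open. We prove the entropy inequality only for $\eta_*$, and we do not prove uniqueness of the limit. The proof also uses that the relaxation rate is bounded, so it does not cover the Fokker--Planck operator of \cite{KMT}.

The paper is organized as follows. Section \ref{S2} collects basic estimates and the properties of the exponential entropies. Theorem \ref{T2} is proved in Section \ref{S3} and Theorem \ref{T1} in Section \ref{S4}. Two technical proofs are given in the Appendix.

\section{Set Up of the Problem}\label{S2}

We fix $T>0$ and write $z=(t,x)$, $\la\xi\ra=1+|\xi|$ and $\dv(V^0,V^1)=\partial_tV^0+\partial_xV^1$. Constants $C,c>0$ may depend on $T$, $K$, $\sigma$ and the bound \eqref{data}, but never on $\eps$. In Sections \ref{S2} and \ref{S3} they are independent of $k$, unless a subscript says otherwise.

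\subsection{Solutions of the kinetic equation}

For $1\le p\le2$ and $k\ne0$ one has
\begin{equation}\label{Mf}
\int M^pe^{k\xi}\,d\xi=c_{p,k}\,\rho^pe^{ku}\le C_{p,k}\int f^pe^{k\xi}\,d\xi .
\end{equation}
Indeed, for $k>0$ it suffices to apply H\"older's inequality to $\rho\le\int(1+\xi-u)_+f\,d\xi$, and the case $k<0$ is symmetric.

\begin{proposition}\label{p:exist}
If $f_0^\eps\ge0$ and $\cN(f_0^\eps)<\infty$, then \eqref{bgk} has a solution.
\end{proposition}

The proof is in Appendix \ref{A1}. For any solution, the field $(\xi,L)$ is locally Lipschitz in $(x,\xi)$, has linear growth, and has divergence $-a$. Hence $f$ is absolutely continuous along almost every characteristic of $\cT=\partial_t+\xi\partial_x+L\partial_\xi$, and
\[
(\cT-a)f=(M-f)/\eps .
\]
Along characteristics $e^{t/\eps}f$ is nondecreasing, so the chain rule applies also to $f\ln f$ and to all positive powers of $f$. We shall use the rule
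\begin{equation}\label{rule}
\dv\int(1,\xi)\Psi\,d\xi=\int(\cT-a)\Psi\,d\xi,
\end{equation}
and its versions integrated in $x$ or with an integrable upper bound for $(\cT-a)\Psi$. All of them follow by integration along characteristics. In particular, mass is conserved and $0\le a\le C$.

\begin{lemma}\label{l:basic}
Let $h_*(f)=f\ln f+\frac12\xi^2f$. Then, up to $t=0$,
\begin{equation}\label{Hthm}
\dv\int(1,\xi)h_*(f)\,d\xi\le a\rho+\int\xi Lf\,d\xi .
\end{equation}
For $t\le T$ one has $\iint(1+x^2+\xi^2)f\,dx\,d\xi\le C$ and $|b|\le C$. Moreover, there is $R\ge1$, independent of $\eps$, such that
\begin{equation}\label{tail}
\int_0^T\!\!\iint_{|\xi|>R/\eps}\xi^2(f+f^2)e^{\sigma|\xi|/2}+\int_0^T\!\!\int_{|u|>R/\eps}(\rho+\rho^2)e^{\sigma|u|/2}\le C\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $(\cT-a)h_*(f)\le af+\xi Lf+(h_*(M)-h_*(f))/\eps$, and $\int h_*(M)\,d\xi\le\int h_*(f)\,d\xi$. This gives \eqref{Hthm}. Since $K$ is symmetric and nonnegative, $\iint\xi Lf\le0$. Therefore
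\[
\iint\big(h_*(f)+\tfrac12x^2f\big)(t)\le C+\int_0^t\!\!\iint x\xi f .
\]
The bound $f\ln f\ge-\frac14(x^2+\xi^2)f-e^{-(x^2+\xi^2)/4}$ and Gronwall's lemma give the moment estimate, and then $|b|\le C$.

Since $-a\xi\sinh(\sigma\xi)\le0$, for $j=1,2$ we have $(\cT-a)(f^j\cosh\sigma\xi)\le(Cf^j+M^j/\eps)\cosh\sigma\xi$. By \eqref{Mf} and Gronwall's lemma, $\iint(f+f^2)e^{\sigma|\xi|}$ and $\int(\rho+\rho^2)e^{\sigma|u|}$ are at most $e^{C/\eps}$. This gives \eqref{tail} for large $R$.
\end{proof}

\subsection{Exponential entropies}

Let $p,\kappa$ be given by \eqref{pk}, with $0<|k|\le\min\{1/4,\sigma/2\}$. Then $p\le4/3$ and $k^2/2\le\kappa\le k^2$. Put $h(f)=f^pe^{k\xi}$ and $h'(f)=pf^\kappa e^{k\xi}$. The function $h(M_U)$ is a Gaussian with mean $u+k/p$ and variance $1/p$, so
\begin{equation}\label{Ek}
\bE_k(U):=\int(1,\xi)h(M_U)\,d\xi=\eta\cdot\Big(1,u+\frac kp\Big),\qquad\eta=\eta_k(U)=\frac{e^{\kappa/2}}{(2\pi)^{\kappa/2}\sqrt p}\,\rho^pe^{ku}.
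\end{equation}
For states with positive density we set $|U-U'|=|\ln(\rho/\rho')|+|u-u'|$. With $\zeta=\xi-u$, we define
\[
\Theta_U=\frac\eta\rho(p+k\zeta)-h'(M_U),\qquad P_U=\frac\rho{\sqrt{2\pi}}e^{250-|\zeta|},\qquad N_U=\Big(\frac{P_U^\kappa+M_U^\kappa}2\Big)^{1/\kappa}.
\]
The function $\Theta_U$ measures the failure of $h'(M_U)$ to be a collision invariant. The functions $M_U\le N_U\le P_U$ will serve as truncation levels.

\begin{lemma}\label{l:theta}
If $k>0$ is sufficiently small, the following hold.
\begin{itemize}
\item[(a)] $\int\xi^j\Theta_UM_U\,d\xi=0$ for $j=0,1,2$.
\item[(b)] $|\Theta_U|+|\partial_\xi\Theta_U|\le Ck^3(\eta/\rho)\la\zeta\ra^3$.
\item[(c)] If $|U-U'|\le1$, then $2M_U\le N_{U'}\le eP_U$ and $\Theta_U\le\frac9{10}\big(h'(N_{U'})-h'(M_U)\big)$.
\item[(d)] $\Theta_U\le\theta(\zeta)\big(h'(P_U)-h'(N_U)\big)$, where $\theta(\zeta)=\min\{0.82,\,C(k\zeta)^{-2}\}$.
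\end{itemize}
\end{lemma}

The proof is in Appendix \ref{A2}. The particular numbers are not important, but it is essential that the factors in (c) and (d) are less than $1$.

\subsection{Recasting into microscopic variables}

In Section \ref{S3} we replace $f$ by $f(\eps t,\eps x,\xi)$, and likewise for the other functions, keeping their names. Then
\begin{equation}\label{micro}
(\cT-\eps a)f=M-f,\qquad\cT=Y+\eps L\partial_\xi,\qquad Y=\partial_t+\xi\partial_x ,
\end{equation}
and \eqref{rule} holds with $\cT-\eps a$. In these variables the two integrals in \eqref{tail} are bounded by $C$. We work on the strip $\Sigma=(0,\tau)\times\R$, where $\tau\le T/\eps$ is arbitrary, and put
\[
\Omega=\{z\in\Sigma:\ \rho(z)>0,\ |u(z)|\le R/\eps\}.
\]
By the reflection $(x,\xi)\mapsto(-x,-\xi)$, it is enough to treat $k>0$.

\section{A weighted $H$-theorem}\label{S3}

This section is devoted to Theorem \ref{T2}. We introduce the functionals, bound the oscillation by the dissipation, and then construct the corrector. Throughout, $k>0$ is small and constants are independent of $\tau$.

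\subsection{The functionals}

Set
\[
F=h(f),\qquad\bH=\int(1,\xi)F\,d\xi,\qquad D=\int\big(h'(f)-h'(M)\big)(f-M)\,d\xi=D^++D^-,
\]
where $D^\pm\ge0$ are the contributions of the sets $\{\pm(f-M)>0\}$. From \eqref{micro},
\begin{equation}\label{balH}
\dv\bH=-D+B+\eps\int(\kappa a+kL)F\,d\xi,\qquad B=p\eta-\int h'(M)f\,d\xi .
\end{equation}
Clearly $B\le p\eta$. Where $\rho>0$, Lemma \ref{l:theta}(a) gives $B=\int\Theta_U(f-M)\,d\xi$.

Let $\delta(z,z')=\min\{1,|U(z)-U(z')|\}$ if $z,z'\in\Omega$, and $\delta(z,z')=1$ for all other pairs in $\R^2\times\R^2$. For $z\in\Omega$ define
\begin{gather*}
Q(z)=\{z':\ |t'-t|\le2,\ |x'-x-u(z)(t'-t)|\le2\},\\
\omega(z)^2=\int_{Q(z)}\delta(z,z')^2\,dz',\qquad d(z)=\frac1\rho\int\la\zeta\ra^5\,\big|\min\{f,eP_U\}-M\big|\,d\xi .
\end{gather*}
Thus $\omega$ is the local oscillation and $d$ is the distance to equilibrium. Finally, let
\begin{gather*}
\cH_k(t)=\iint F\,dx\,d\xi,\qquad\cH^*=\sup_{t\le\tau}\cH_k(t),\qquad\cD=\int_\Sigma D\,dz,\qquad\cO=\int_\Omega\eta\,(d^2+\omega^2)\,dz,\\
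\cF=\eps\int_\Sigma\int(1+a|\xi|)F\,d\xi\,dz,\qquad\cB=k^{-2}\cD+\cF+\cH^*+1 .
\end{gather*}
For fixed $\eps$, all these quantities are finite.

\subsection{Bound on the oscillation}

Let $\|\cdot\|$ be the norm of $L^2(\R^3)$, and let $S$ be the convolution in $\xi$ with the centered Gaussian probability density of variance $1/4$.

\begin{lemma}\label{l:hypo}
Let $g,\hat g,g_1,g_2\in L^2(\R^3)$, with $Y\hat g=g_1+\partial_\xi g_2$ and
\[
g(z,\xi)=A(z)e^{-p(\xi-w(z))^2/4}
\]
for some measurable $A\ge0$ and $w$. Put $E=\|g-\hat g\|+\|g_1\|+\|g_2\|$. Then
\[
\|Sg(t+s,x+s\xi+y,\xi)-Sg(t,x,\xi)\|\le CE\qquad\text{for }|s|,|y|\le6 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A reverse Poincar\'e inequality.} For each $z$, $Sg$ is a Gaussian in $\xi$ of variance $\varsigma=2/p+1/4\ge3/2$. Let $\psi$ be the difference of two such Gaussians, with heights $A_1,A_2\ge0$ and centers $w_1,w_2$. With $l=(w_1-w_2)^2/(4\varsigma)$, a computation gives
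\begin{align*}
\int\psi^2\,d\xi&=\sqrt{\pi\varsigma}\,\big[(A_1-A_2)^2+2A_1A_2(1-e^{-l})\big],\\
\int(\partial_\xi\psi)^2\,d\xi&=\frac{\sqrt{\pi\varsigma}}{2\varsigma}\big[(A_1-A_2)^2+2A_1A_2(1-e^{-l}+2le^{-l})\big].
\end{align*}
Since $le^{-l}\le1-e^{-l}$ and $2\varsigma\ge3$, the second integral is at most the first.

Let $\Pi$ be the convolution in $x$ with $e^{-x}\one_{x>0}$, so that $\partial_x\Pi=I-\Pi$. By Plancherel's theorem, every $v\in L^2(\R^3)$ satisfies
\[
\|\partial_x\Pi v\|^2=\frac14\int_\R e^{-|y|}\,\|v(t,x+y,\xi)-v\|^2\,dy .
\]
Taking $v=Sg$ and $v=\partial_\xi Sg$, we obtain $\|\partial_\xi\partial_x\Pi Sg\|\le\|\partial_x\Pi Sg\|$. Hence $G=\Pi S\hat g$ satisfies
\begin{equation}\label{rev}
\|\partial_\xi\partial_xG\|\le\|\partial_xG\|+CE .
\end{equation}

\textbf{Step 2: The commutator.} Since $\xi Sv=S(\xi v)-\frac14\partial_\xi Sv$, we have
\[
YG=\Pi S(g_1+\partial_\xi g_2)-\tfrac14\partial_\xi\partial_xG,
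\]
and the first term on the right has norm at most $CE$. Now $\partial_x=\partial_\xi Y-Y\partial_\xi$, and $Y$ is skew-adjoint and commutes with $\partial_x$. Therefore
\[
\|\partial_xG\|^2=-2\,(YG,\partial_\xi\partial_xG)_{L^2}\le\tfrac12\|\partial_\xi\partial_xG\|^2+CE\|\partial_\xi\partial_xG\| .
\]
The identity is justified by mollifying in $(t,x)$, which commutes with all the operators involved. Together with \eqref{rev}, this gives $\|\partial_xG\|+\|YG\|\le CE$. Since $G=S\hat g-\partial_xG$, also $\|G-Sg\|\le CE$. The claim follows by integrating $G$ along the flows of $Y$ and $\partial_x$.
\end{proof}

We apply this to square roots. Put $\tilde g=\sqrt F$, $g_M=\sqrt{h(M)}$ and $g=g_M\one_\Omega$, all extended by zero outside $\Sigma$.

\begin{lemma}\label{l:osc}
For $|y|\le1$,
\[
\cO+\|\tilde g-g_M\|^2+\|Sg(t,x+y,\xi)-Sg\|^2\le C\cB .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Distance to equilibrium.} Let $\alpha=p/2$. The Cauchy--Schwarz inequality gives $(f^\alpha-M^\alpha)^2\le\frac{\alpha^2}\kappa(f^\kappa-M^\kappa)(f-M)$. Hence $\|\tilde g-g_M\|^2\le Ck^{-2}\cD$. Also,
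\[
|\min\{f,eP_U\}-M|\le2(eP_U)^{1-\alpha}|f^\alpha-M^\alpha| .
\]
By the Cauchy--Schwarz inequality in $\xi$, it follows that $\eta d^2\le C\int(\tilde g-g_M)^2\,d\xi$.

\textbf{Step 2: A function with square integrable derivative.} Let $\mu=\alpha a+kL/2$. Then
\[
\cT\tilde g=g_M-\tilde g+\eps\mu\tilde g+r,\qquad r=\alpha\tilde g\Big[v^{1/\alpha}-1-\frac{v-1}\alpha\Big],\qquad v=(M/f)^\alpha .
\]
On a characteristic, $f$ can vanish only on an initial interval. There $M=0$ a.e., and we put $r=0$. Since $1\le1/\alpha\le2$, the bracket lies between $0$ and $(v-1)^2$. Thus $r\ge0$ and $\tilde gr\le(\tilde g-g_M)^2$.

Define $\check g$ on $\Sigma\times\R$ by
\[
\cT\check g=g_M-\check g+\eps\mu\check g,\qquad\check g|_{t=0}=\tilde g|_{t=0}.
\]
Then $0\le\check g\le\tilde g$, and $n=\tilde g-\check g$ satisfies
\[
(\cT-\eps a)n^2\le-2n^2+2(\tilde g-g_M)^2+C\eps(1+a|\xi|)F .
\]
Integration gives $\|n\|^2\le C\cB$, and so $\|g_M-\check g\|^2\le C\cB$. Moreover,
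\[
Y\check g=g_M-\check g+\eps(\mu-a)\check g-\partial_\xi(\eps L\check g).
\]
We have $\eps(1+a|\xi|)\le C$ for $|\xi|\le R/\eps$. Hence $\check g^2\le F$ and \eqref{tail} give $\|\eps(1+|L|)\check g\|^2\le C\cF+C$. By \eqref{tail} again, $\|g_M-g\|\le C$.

Let $\hat g=\chi\check g$, with $\chi(t)=\min\{1,t,\tau-t\}_+$. The functions $\chi'\check g$ and $(1-\chi)\check g$ have squared norms at most $2\cH^*$. So Lemma \ref{l:hypo} applies, with $w=u+k/p$ and $E^2\le C\cB$. This proves the bound on the translates of $Sg$.

\textbf{Step 3: The oscillation.} Let $z\in\Omega$, $z'\in Q(z)$ and $|\xi-w(z)|\le1$. Then $z'=z+(s,s\xi+y)$ with $|s|,|y|\le6$. Squaring the bound of Lemma \ref{l:hypo} and integrating in $(s,y)$, we get
\begin{equation}\label{pairs}
\int_\Omega\int_{Q(z)}\int_{|\xi-w(z)|\le1}|Sg(z',\xi)-Sg(z,\xi)|^2\,d\xi\,dz'\,dz\le C\cB .
\end{equation}
On this range of $\xi$ one has $Sg(z,\xi)^2\ge c\eta(z)$. The quotient $Sg(z',\xi)/Sg(z,\xi)$ is zero if $z'\notin\Omega$. Otherwise it equals $e^{\alpha_0+\alpha_1(\xi-w(z))}$, where
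\[
\alpha_1=\frac{u'-u}\varsigma,\qquad\alpha_0=\frac12\ln\frac{\eta'}\eta-\frac{(u'-u)^2}{2\varsigma},
\]
and primes denote values at $z'$. Since
\[
\int_{-1}^1(e^{\alpha_0+\alpha_1v}-1)^2\,dv\ge c\min\{1,\alpha_0^2+\alpha_1^2\}\ge c\,\delta(z,z')^2,
\]
the left hand side of \eqref{pairs} is at least $c\int_\Omega\eta\omega^2\,dz$.
\end{proof}

\subsection{The corrector}

We call a point \emph{good} if it belongs to
\[
\cG=\{z_0\in\Omega:\ \omega(z_0)^2\le k^{3/2}\}.
\]
A subscript $0$ on $U,u,\eta,\Theta,N,P$ refers to the state $U(z_0)$. Fix $0\le\varphi\in C_c^\infty((-1,1)^2)$ with $\int\varphi=1$, and define
\[
\varphi_0(z)=\varphi\big(t-t_0,\,x-x_0-u_0(t-t_0)\big),\qquad
\bC(z)=\int_\cG\varphi_0(z)\int(1,\xi)\,\Theta_0\min\{f(z,\xi),N_0\}\,d\xi\,dz_0 .
\]
Then $\bC\in L^1(\Sigma)$. Good points satisfy $3/2\le t_0\le\tau-3/2$, because $\delta=1$ outside $\Sigma$. Hence $\bC$ vanishes near $t=0$ and $t=\tau$.

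Good cylinders with very different velocities may pass through the same point. The next lemma shows that their contributions do not accumulate.

\begin{lemma}\label{l:mult}
For all $z$ and $\xi$, $\ \int_\cG\varphi_0(z)\,\theta(\xi-u_0)\,dz_0\le\frac9{10}$.
\end{lemma}

\begin{proof}
Let $z_0,z_1\in\cG$ be two points whose cut-off functions do not vanish at $z$, and let $\Delta=|u_0-u_1|$. Both $Q(z_0)$ and $Q(z_1)$ contain the set
\[
\Big\{z':\ |t'-t|\le\frac1{2(1+\Delta)},\ |x'-x-u_0(t'-t)|\le\frac12\Big\},
\]
which has measure $1/(1+\Delta)$. Since $\min\{1,\Delta\}\le\delta(z_0,z')+\delta(z_1,z')$, we get $\min\{1,\Delta\}^2\le4k^{3/2}(1+\Delta)$. For small $k$ this means
\[
\Delta\le3k^{3/4}\qquad\text{or}\qquad\Delta\ge k^{-3/2}/5 .
\]
The velocities $u_0$ that occur in the integral thus form clusters of diameter at most $3k^{3/4}$, at mutual distance at least $k^{-3/2}/5$. Replacing $u_0$ by a fixed element of its cluster, we see that $\int\varphi_0(z)\,dz_0\le1+Ck^{3/4}$ over each cluster. For the cluster nearest to $\xi$ we use $\theta\le0.82$. The suprema of $\theta(\xi-\cdot)$ over the other clusters add up to at most $C\sum_{j\ge1}(jk^{-1/2})^{-2}\le Ck$. The integral is therefore at most $(1+Ck^{3/4})(0.82+Ck)\le0.9$.
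\end{proof}

\begin{lemma}\label{l:corr}
In the sense of distributions on $\Sigma$,
\begin{equation}\label{balV}
\dv(\bH+\bC)\le-\frac1{10}D+\eps\int(\kappa a+kL)F\,d\xi+\cR,
\end{equation}
where $\cR\ge0$ and $\int_\Sigma\cR\,dz\le Ck^{9/4}(\cO+\cF)+C$.
\end{lemma}

\begin{proof}
We apply \eqref{rule} to $\varphi_0\Theta_0\min\{f,N_0\}$, with $z_0\in\cG$ fixed. The divergence of the integrand of $\bC$ is $I_0+J_0+\Gamma_0$, where
\begin{gather*}
I_0=\int(Y\varphi_0)\,\Theta_0\min\{f,N_0\}\,d\xi,\qquad J_0=\varphi_0\int_{f<N_0}\Theta_0(M-f)\,d\xi,\\
|\Gamma_0|\le Ck^3\varphi_0\,\eta_0\,\eps\big(1+a(z)|u_0|\big).
\end{gather*}
For the force term $\Gamma_0$ we used Lemma \ref{l:theta}(b), $N_0\le P_0$ and $|\partial_\xi N_0|\le\la\xi-u_0\ra N_0$. Below we bound these terms from above by functions integrable in $(z_0,z)$, which justifies the integration in $z_0$. Put
\[
\cG_z=\{z_0\in\cG:\ \delta(z,z_0)<1\}.
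\]
This set is empty if $z\notin\Omega$.

\textbf{Step 1: Distant states.} Let $z_0\in\cG\setminus\cG_z$. Since $\eps|u_0|\le R$, we have $|I_0|+|\Gamma_0|\le Ck^3\eta_0\one_{Q(z_0)}(z)$. The same bound holds for the part of $J_0$ where $M\le P_0$. On the rest of the domain, $f<N_0\le P_0<M$, and Lemma \ref{l:theta}(d) gives
\[
\Theta_0(M-f)\le\theta(\xi-u_0)\big(h'(M)-h'(f)\big)(M-f).
\]
By Lemma \ref{l:mult},
\begin{equation}\label{far}
\int_{\cG\setminus\cG_z}(I_0+J_0+\Gamma_0)\,dz_0\le\frac9{10}D^-+Ck^3\int_{\cG\setminus\cG_z}\eta_0\one_{Q(z_0)}(z)\,dz_0 .
\end{equation}
Since $\delta(z,z_0)=1$ for these pairs, the last term has integral at most $Ck^3\cO$ in $z$.

\textbf{Step 2: Nearby states, transport term.} Let $z\in\Omega$ and $z_0\in\cG_z$, and write $\delta=\delta(z,z_0)$. Then $\eta_0\le C\eta$. Set
\[
\tilde\varphi=\varphi\big(t-t_0,\,x-x_0-u(t-t_0)\big),\qquad\beta(z)=|Q(z)\setminus\cG_z|,
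\]
and let $\widetilde{\nabla\varphi}$ be the gradient of $\varphi$ at the same argument. The differences $\varphi_0-\tilde\varphi$ and $(\partial_t\varphi_0+u\partial_x\varphi_0,\partial_x\varphi_0)-\widetilde{\nabla\varphi}$ are $O(\delta)$. All these functions vanish unless $z_0\in Q(z)$. As functions of $z_0\in\R^2$, $\tilde\varphi$ and $\widetilde{\nabla\varphi}$ have integrals $1$ and $0$. Hence
\begin{equation}\label{beta}
0\le1-\int_{\cG_z}\tilde\varphi\,dz_0\le C\beta,\qquad\Big|\int_{\cG_z}\widetilde{\nabla\varphi}\,dz_0\Big|\le C\beta .
\end{equation}

With $\zeta=\xi-u$, put $\mathbf c(U')=\int(1,\zeta)\Theta_{U'}\min\{f,N_{U'}\}\,d\xi$. We claim that
\begin{equation}\label{cc}
|\mathbf c(U)|\le Ck^3\eta d,\qquad|\mathbf c(U_0)-\mathbf c(U)|\le Ck^3\eta(\delta d+\delta^2).
\end{equation}
Write $\min\{f,N_{U'}\}=M+(\min\{f,N_{U'}\}-M)$. By Lemma \ref{l:theta}(a), $M$ contributes nothing to $\mathbf c(U)$. For $\mathbf c(U_0)$, expand $M=M_U$ about $U_0$ in the variables $(\ln\rho,u)$. The terms of order zero and one are $M_{U_0}$ times an affine function of $\xi$, so they drop out by (a). The remainder contributes at most $Ck^3\eta\delta^2$.

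For the other part, let $U'$ run along the segment from $U$ to $U_0$ in the same variables. By Lemma \ref{l:theta}(b),(c),
\begin{gather*}
|\Theta_{U'}|+|\nabla_{U'}\Theta_{U'}|\le Ck^3(\eta/\rho)\la\zeta\ra^3,\qquad|\nabla_{U'}N_{U'}|\le C\la\zeta\ra N_{U'},\\
\tfrac12N_{U'}\one_{f\ge N_{U'}}\le|\min\{f,N_{U'}\}-M|\le|\min\{f,eP_U\}-M| .
\end{gather*}
So this part and its derivative along the segment are bounded by $Ck^3\eta d$, which proves \eqref{cc}.

Now $I_0=(\partial_t\varphi_0+u\partial_x\varphi_0,\partial_x\varphi_0)\cdot\mathbf c(U_0)$. From \eqref{beta} and \eqref{cc},
\begin{equation}\label{nearI}
\Big|\int_{\cG_z}I_0\,dz_0\Big|\le Ck^3\eta\,(d\beta+d\omega+\omega^2).
\end{equation}

\textbf{Step 3: Nearby states, relaxation term.} On $\{f<N_0\}$ we have $f<eP_U$. Hence replacing $\varphi_0\Theta_0$ by $\tilde\varphi\Theta_U$ in $J_0$ costs at most $Ck^3\eta\delta d$. Therefore
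\[
B+\int_{\cG_z}J_0\,dz_0\le\Big(1-\int_{\cG_z}\tilde\varphi\,dz_0\Big)B+\int_{\cG_z}\tilde\varphi\int_{f\ge N_0}\Theta_U(f-M)\,d\xi\,dz_0+Ck^3\eta d\omega .
\]
By Lemma \ref{l:theta}(c), the inner integral is at most $\frac9{10}D^+$. The same inequality with $U'=U$ gives $B\le\frac9{10}D^++Ck^3\eta d$. Using \eqref{beta}, we obtain
\begin{equation}\label{nearJ}
B+\int_{\cG_z}J_0\,dz_0\le\frac9{10}D^++Ck^3\eta\,(d\beta+d\omega).
\end{equation}

\textbf{Step 4: Nearby states, force term.} If $d\le1/2$, then $\int_{|\zeta|\le1}f\,d\xi\ge\rho/6$, and so $\int_{|\zeta|\le1}F\,d\xi\ge c\eta$. If $d>1/2$, we use $\eps(1+a|u|)\le C$. In both cases,
\begin{equation}\label{nearG}
\int_{\cG_z}|\Gamma_0|\,dz_0\le Ck^3\eps\eta(1+a|u|)\le Ck^3\Big(\eta d^2+\eps\int(1+a|\xi|)F\,d\xi\Big).
\end{equation}

\textbf{Step 5: Summation.} We add \eqref{balH}, \eqref{far} and \eqref{nearI}--\eqref{nearG}. On $\Sigma\setminus\Omega$ we use $B\le p\eta$, whose integral there is at most $C$ by \eqref{tail}. It only remains to estimate $\int_\Omega\eta d\beta$.

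A point $z_0\in Q(z)\setminus\cG_z$ has either $\delta(z,z_0)=1$, or $\delta(z,z_0)<1$ and $z_0\in\Omega\setminus\cG$. In the second case $\eta(z)\le C\eta_0$, and for fixed $z_0$ the point $z$ ranges in a set of measure at most $32$. Hence
\[
\int_\Omega\eta\beta\,dz\le\cO+C\int_{\Omega\setminus\cG}\eta\,dz\le Ck^{-3/2}\cO .
\]
Since $\beta\le16$, the Cauchy--Schwarz inequality gives $k^3\int_\Omega\eta d\beta\,dz\le Ck^{9/4}\cO$.
\end{proof}

\subsection{Conclusion: Proof of Theorem \ref{T2}}

We have $-ka\xi F=-ka|\xi|F+2ka\xi_-F$ and $k\xi_-F\le f^pe^{-k\xi}$. We integrate \eqref{balV} over $\Sigma$ and use Lemma \ref{l:osc}. This gives
\[
\cH_k(\tau)+\frac1{10}\cD+k\cF\le\cH_k(0)+Ck^{9/4}\big(k^{-2}\cD+\cF+\cH^*\big)+C\eps\int_0^\tau(\cH_k+\cH_{-k})\,dt+C .
\]
Since $C$ is independent of $k$, there is $k_0>0$ such that, for $0<k\le k_0$,
\[
\cH_k(\tau)+\frac1{20}\cD+\frac k2\cF\le\cH_k(0)+\frac12\cH^*+C\eps\int_0^\tau(\cH_k+\cH_{-k})\,dt+C .
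\]
The right hand side is nondecreasing in $\tau$, so $\frac12\cH^*$ can be absorbed by taking the supremum. We add the reflected inequality, recall that $\cH_{\pm k}(0)\le C/\eps$, and apply Gronwall's lemma. For $\tau=T/\eps$ we obtain
\begin{equation}\label{final}
\cB\le C_k/\eps .
\end{equation}
In the original variables, the bounds on $\cH^*$ and $\cD$ are Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T1}}\label{S4}

We return to the original variables and allow constants to depend on $k$. We first extract from Section \ref{S3} approximate entropy fields. We then gain integrability of the density, and derive and solve Tartar's commutation relation.

Let $\cK=(0,T)\times(-n,n)$ for a fixed $n$. Write $p_i$ for the exponent associated with $k_i$ by \eqref{pk}, and put $W=\int f^{p_0}e^{k_0|\xi|}\,d\xi$. By Theorem \ref{T2} and \eqref{Mf},
\begin{equation}\label{W}
\sup_{t\le T}\int W\,dx\le C,\qquad Z:=\rho^{p_0}e^{k_0|u|}\le CW .
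\end{equation}
If $|k|<k_0$, then $p<p_0$ and $|k|/p<k_0/p_0$. So H\"older's inequality gives, for every $j$,
\begin{equation}\label{mom}
\la u\ra^j\eta_k+\int\la\xi\ra^j\big(h(f)+h(M)\big)\,d\xi\le C_jW^{p/p_0}.
\end{equation}

\subsection{Approximate entropy fields}

For $0<|k|<k_0$, take $\bH$ and $\bC$ from Section \ref{S3} with $\tau=T/\eps$ (by reflection if $k<0$). Write them in the original variables and set
\[
\bV_k(t,x)=\int_0^1(\bH+\bC)(t,x+\eps y)\,dy .
\]

\begin{lemma}\label{l:V}
Let $0<\gamma<1/4$. Then:
\begin{itemize}
\item[(i)] $\sup_t\int|V_k^0|\,dx\le C$ and $|\bV_k|\le C\eps^{-p/p_0}$;
\item[(ii)] $|\bV_k-\bE_k(U)|\le C\eps^\gamma\eta_k+r_k$ on $\cK$, where $r_k\ge0$ and $\|r_k\|_{L^1(\cK)}\le C\eps^{1-2\gamma}$;
\item[(iii)] $\dv\bV_k$ is a measure, bounded on compact subsets of $\cK$ uniformly in $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\bH$, use Theorem \ref{T2}, \eqref{mom} and Jensen's inequality. For $\bC$, we have $\int|C^0|\,dx\le C\sup_t\int\eta\,dx\le C$. Moreover, $|t-t_0|\le\eps$ and $|x-x_0|\le\eps\la u_0\ra$ on the support of $\varphi_0$. By \eqref{mom} and H\"older's inequality,
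\[
|\bC(t,x)|\le\frac C\eps\sup_{t_0}\int\eta_0\la u_0\ra^2\min\Big\{1,\frac\eps{|x-x_0|}\Big\}\,dx_0\le C\eps^{-p/p_0}.
\]

(ii) Call a function \emph{small} if it obeys a bound of the form in (ii). Put $\Lambda=\eps^{-\gamma/2}$. By \eqref{mom}, all contributions from $|\xi|>\Lambda$, $|u|>\Lambda$ or $|u_0|>\Lambda$ are $O(\eps)$ in $L^1(\cK)$. In the last case we use that $|x-x_0|\le R+1$. In particular $\bE_k\one_{\Sigma\setminus\Omega}$ is small. For $|\xi|\le\Lambda$ we use the inequality
\[
\Lambda|g_1^2-g_2^2|\le\eps^\gamma g_2^2+2\eps^{-2\gamma}(g_1-g_2)^2 .
\]
We apply it to the pairs $(\tilde g,g_M)$ and $(Sg(t,x+\eps y,\xi),Sg)$. By Lemma \ref{l:osc} and \eqref{final}, their squared $L^2$ distances are at most $C\eps$ in the original variables. Note that $\int(1,\xi)(Sg)^2\,d\xi$ is a fixed positive multiple of $\bE_k\one_\Omega$. It follows that $\bH-\bE_k$ and $\bE_k(t,x+\eps y)-\bE_k(t,x)$ are small, uniformly in $y\in[0,1]$.

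Consider now the part of $\bC$ with $|u_0|\le\Lambda$. We have $\int_\Omega\eta(d^2+\omega^2)\,dz\le C\eps$. The points $z_0\notin\cG_z$ thus contribute at most $C\Lambda\eps$ in $L^1$. By \eqref{cc}, the points $z_0\in\cG_z$ contribute at most
\[
C\Lambda\eta(d+\omega)\le C\eps^\gamma\eta+C\eps^{-2\gamma}\eta(d^2+\omega^2).
\]
So $\bC$ is small. Averaging in $y$ gives (ii).

(iii) By \eqref{balV} and \eqref{final}, $\dv\bV_k$ is bounded above by a function that is bounded in $L^1$. The difference is a nonnegative measure. Its mass is locally bounded, because $\bV_k$ is bounded in $L^1(\cK)$.
\end{proof}

\subsection{Higher integrability of the density}

\begin{lemma}\label{l:int}
Let $k_1=k_0/2$. There are sets $\cA^\eps\subset\cK$ such that, for every $\cK'\Subset\cK$,
\[
\int_{\cK'\cap\cA^\eps}\rho^{2p_1}\,dz\le C(\cK'),\qquad\int_{\cK\setminus\cA^\eps}\rho^{p_1}\,dz\to0\quad\text{as }\eps\to0 .
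\]
\end{lemma}

\begin{proof}
We use the interaction identity of Varadhan and Tartar; see \cite{GP}. Write $\mathbf X_1\wedge\mathbf X_2=X_1^0X_2^1-X_1^1X_2^0$. For smooth fields with compact support, differentiating $\iint_{x<x'}X_1^0(t,x)X_2^0(t,x')\,dx\,dx'$ in time gives
\[
\Big|\int\mathbf X_1\wedge\mathbf X_2\,dz\Big|\le\|X_1^0\|_{L^\infty_tL^1_x}\|\dv\mathbf X_2\|_{L^1}+\|X_2^0\|_{L^\infty_tL^1_x}\|\dv\mathbf X_1\|_{L^1}.
\]
By mollification, this extends to bounded, compactly supported fields whose divergences are measures. Let the subscripts $\pm$ refer to $\pm k_1$. By Lemma \ref{l:V}, for $\phi\in C_c^\infty(\cK)$,
\begin{equation}\label{bony}
\int\phi^2\,\bV_-\wedge\bV_+\,dz\le C(\phi).
\end{equation}

Choose $\gamma$ with $4\gamma<1-p_1/p_0$. Let $\Lambda=\eps^{-\gamma/2}$ and
\[
\cA^\eps=\{z\in\cK:\ |u|\le\Lambda,\ r_+\le\eps^\gamma\eta_+,\ r_-\le\eps^\gamma\eta_-\}.
\]
By \eqref{Ek}, $\bE_-\wedge\bE_+=(2k_1/p_1)\eta_-\eta_+$ and $\eta_-\eta_+=c\rho^{2p_1}$. On $\cA^\eps$, for small $\eps$, we therefore have
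\[
\bV_-\wedge\bV_+\ge\big(2k_1/p_1-C\eps^\gamma\Lambda\big)\eta_-\eta_+\ge c\rho^{2p_1}.
\]
On $\cK\setminus\cA^\eps$ we have $\min_\pm(|\bV_\pm|+\eta_\pm)\le r_*$, where
\[
r_*=C\sum_\pm\big(\Lambda\eps^{-\gamma}r_\pm+\la u\ra\eta_\pm\one_{|u|>\Lambda}\big),\qquad\|r_*\|_{L^1(\cK)}\le C\eps^{1-4\gamma}.
\]
By Lemma \ref{l:V}(i), the integral of $|\bV_-\wedge\bV_+|$ over this set is at most $C\eps^{1-4\gamma-p_1/p_0}\to0$. So \eqref{bony} gives the first claim. The second follows from $\rho^{p_1}\le Cr_*^{1/2}(\eta_++\eta_-)^{1/2}$ on $\cK\setminus\cA^\eps$.
\end{proof}

\subsection{The commutation relation}

By \eqref{W}, the pair $(\rho e^{k_0u/p_0},\rho e^{-k_0u/p_0})$ is bounded in $L^{p_0}(\cK)$. Along a subsequence it generates a Young measure $\nu_z$, consisting of probability measures on $[0,\infty)^2$. Interior points of this quadrant correspond to states with $\rho>0$. We call its boundary the \emph{vacuum}. The functions $\rho$, $m$ and $\bE_k$, $|k|<k_0$, extend continuously by zero to the vacuum.

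Fix $0<k_2<k_0$ so small that $\iota=2k_2/k_0$ satisfies $p_2/p_1+2\iota<1$. For $0<|k|\le k_2$ we have $|\bE_k|\le C\rho^{p-\iota p_0}Z^\iota$, with $p-\iota p_0>0$. By Young's inequality there is $\ell>2$ such that, uniformly in these $k$,
\begin{equation}\label{dom}
|\bE_k|^\ell\le C(1+\rho^{2p_1}+Z).
\end{equation}
By Lemma \ref{l:int} and H\"older's inequality, $\mathbf X_k^\eps=\bE_k\one_{\cA^\eps}$ is bounded in $L^\ell_{loc}(\cK)$, and $\mathbf X_k^\eps-\bE_k\to0$ in $L^1(\cK)$. Then $\mathbf X_k^\eps-\bV_k\to0$ in $L^1(\cK)$. By Lemma \ref{l:V}(iii), $\dv\mathbf X_k^\eps$ is precompact in $W^{-1,1}_{loc}$.

We use the div--curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}: \emph{if two sequences of planar vector fields converge weakly in $L^2$ on a bounded Lipschitz domain, their divergences converge in $W^{-1,1}=(W_0^{1,\infty})^*$, and their wedge products are equi-integrable, then the wedge products converge weakly to the wedge product of the limits.}

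Put $s=k/p$, so that $p=1/(1-s^2)$. Then $\bE_k$ is a constant multiple of $e_s\cdot(1,u+s)$, where
\begin{equation}\label{es}
e_s=\rho^pe^{ku}=\exp\Big(\frac{w_+}{2(1-s)}+\frac{w_-}{2(1+s)}\Big),\qquad w_\pm=\ln\rho\pm u,
\end{equation}
and $e_s=0$ on the vacuum. Let $s_0=k_2/p_2$ and $I=(-s_0,s_0)$. From now on an overline denotes integration with respect to $\nu=\nu_z$.

Replacing $U$ by the vacuum outside $\cA^\eps$ does not change the part of $\nu_z$ in the open quadrant. So, by Fatou's lemma, the right hand side of \eqref{dom} is $\nu_z$-integrable for a.e.\ $z$. In particular, $s\mapsto e_s\cdot(1,u+s)$ is continuous from $I$ to $L^2(\nu)$. We apply the div--curl lemma for a countable dense set of parameters and extend by continuity. For a.e.\ $z$ we obtain
\begin{equation}\label{tartar}
(s'-s)\,\overline{e_se_{s'}}=\overline{e_s}\;\overline{(u+s')e_{s'}}-\overline{e_{s'}}\;\overline{(u+s)e_s}\qquad\text{for all }s,s'\in I .
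\end{equation}

\subsection{Reduction of the Young measure}

We need two classical theorems.

\emph{L\"owner's theorem} (\cite{Lo}, \cite[Chapter V]{Bh}). Let $v\in C^1(-s_0,s_0)$ be real, and suppose that all matrices of divided differences $\big(\frac{v(s_i)-v(s_j)}{s_i-s_j}\big)$, with $v'$ on the diagonal, are positive semidefinite. Then $v(s)=v(0)+\int\frac{s}{1-sy}\,d\mu(y)$ for a finite measure $\mu\ge0$ on $[-1/s_0,1/s_0]$.

\emph{The logarithmic integral} (\cite[Chapter III]{Ko}). If $\psi\not\equiv0$ is bounded and holomorphic in the upper half-plane, and continuous up to $\R$, then $\int_\R\frac{\ln|\psi(y)|}{1+y^2}\,dy>-\infty$.

\begin{proposition}\label{p:red}
Let $\nu$ be as above and satisfy \eqref{tartar}. Then either $\nu$ is carried by the vacuum, or it is a Dirac mass.
\end{proposition}

\begin{proof}
Assume that $\nu$ is not carried by the vacuum. Put $\tilde e_s=e_s/\overline{e_s}$ and $v(s)=\overline{(u+s)\tilde e_s}$.

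\textbf{Step 1: Analytic continuation.} By \eqref{tartar}, the divided differences of $v$ equal $\overline{\tilde e_s\tilde e_{s'}}$. They are continuous and form Gram matrices. L\"owner's theorem gives
\[
\overline{\tilde e_s\tilde e_{s'}}=\int\frac{d\mu(y)}{(1-sy)(1-s'y)},\qquad s,s'\in I .
\]
So $(1-sy)^{-1}\mapsto\tilde e_s$, $s\in I$, defines an isometry on the closed complex span of these functions in $L^2(\mu)$. Extending it by zero on the orthogonal complement, we get a contraction $\mathcal J:L^2(\mu)\to L^2(\nu)$. The map $\Phi(s)=\mathcal J[(1-sy)^{-1}]$ is holomorphic on the connected open set $\mathbb O=I\cup(\mathbb C\setminus\R)$. It satisfies $\|\Phi(s)\|_{L^2(\nu)}\le C|s|/|\operatorname{Im}s|$.

Let $\mathsf B$ be a compact set of non-vacuum states with $\nu(\mathsf B)>0$. The map $s\mapsto\Phi(s)/e_s\in L^2(\mathsf B,\nu)$ is holomorphic on $\mathbb O$. For $s\in I$ its value is the constant function $1/\overline{e_s}$. By the identity theorem, its value is a constant function $\psi(s)$ for every $s\in\mathbb O$. The scalar function $\psi$ is holomorphic and not identically zero, and
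\begin{equation}\label{psi}
|\psi(s)|\,\|e_s\|_{L^2(\mathsf B,\nu)}\le C|s|/|\operatorname{Im}s| .
\end{equation}

\textbf{Step 2: The Riemann invariants are constant.} Suppose that $w_+$ is not $\nu$-a.e.\ constant outside the vacuum. Then we can choose $\mathsf B$, $w_*\in\R$ and $c_*>0$ so that both sets $\mathsf B\cap\{\pm(w_+-w_*)\ge c_*\}$ have positive measure. Put $s=1-1/(2\lambda)$, with $\operatorname{Im}\lambda\ge1$. Then $|s-1|\le1/2$ and $\operatorname{Im}s\ge1/(2|\lambda|^2)$. By \eqref{es},
\[
\|e_s\|_{L^2(\mathsf B,\nu)}\ge c\exp\big(w_*\operatorname{Re}\lambda+c_*|\operatorname{Re}\lambda|\big).
\]
Hence \eqref{psi} gives
\[
\big|\lambda^{-2}e^{w_*\lambda}\,\psi\big(1-1/(2\lambda)\big)\big|\le Ce^{-c_*|\operatorname{Re}\lambda|}\qquad\text{for }\operatorname{Im}\lambda\ge1 .
\]
This bounded holomorphic function has a divergent logarithmic integral on the line $\operatorname{Im}\lambda=1$. So it vanishes identically, which is a contradiction. The same argument near $s=-1$ shows that $w_-$ is $\nu$-a.e.\ constant outside the vacuum.

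Thus, outside the vacuum, $\nu$ is a single atom of some mass $\pi_0>0$. Relation \eqref{tartar} then reduces to $\pi_0=\pi_0^2$, so $\pi_0=1$.
\end{proof}

\subsection{Conclusion: Proof of Theorem \ref{T1}}

By Proposition \ref{p:red} and a diagonal argument in $T$ and $n$, a subsequence satisfies $(\rho^\eps,m^\eps)\to(\rho,m)$ a.e., with $m=0$ where $\rho=0$. Hence $M^\eps\to M=M_{(\rho,u)}$ a.e. By the dissipation bound in Theorem \ref{T2}, also $f^\eps\to M$ a.e.\ along a further subsequence.

By \eqref{W}, the functions $\la\xi\ra^3f^\eps(1+|\ln f^\eps|)$ are equi-integrable and tight on $\cK\times\R$. By Lemma \ref{l:basic}, $\la\xi\ra f^\eps$ is tight on $(0,T)\times\R^2$. Vitali's theorem gives the asserted $L^1$ convergences. In particular $(a^\eps,b^\eps)\to(a,b)$ in $L^1(0,T;L^\infty(\R))$, with uniform bounds. Vitali's theorem also gives, in $L^1(\cK)$,
\[
\int\xi^2f^\eps\,d\xi\to\rho u^2+\rho,\qquad\int(1,\xi)h_*(f^\eps)\,d\xi\to(\eta_*,q_*)-\tfrac12\ln(2\pi)\,(\rho,m).
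\]
The integrability required in Definition \ref{d:sol} follows from these limits, Lemma \ref{l:basic}, \eqref{W} and Fatou's lemma.

We pass to the limit in the first two moment equations of \eqref{bgk} and obtain (a). The right hand side of \eqref{Hthm} converges to
\[
a\rho+bm-a(\rho u^2+\rho)=u(b\rho-am),
\]
which gives (b). Finally, if $f_0^\eps\to M_{(\rho_0,u_0)}$ in $L^1$, then \eqref{data} and Vitali's theorem allow us to pass to the limit in the initial term of \eqref{Hthm} as well.\qed

\appendix

\section{Proof of technical results}

\subsection{Proof of Proposition \ref{p:exist}}\label{A1}

Here $\eps$ is fixed. Let $f_n=f_0^\eps$ for $t\le0$. For $t>0$, let $f_n$ solve \eqref{bgk} with $M$, $a$ and $b$ computed from $f_n(t-1/n)$. This is a linear problem on successive intervals of length $1/n$. It is solved by characteristics, and it preserves positivity and mass.

Since $\int|\xi|M_U\,d\xi\le|m|+\rho$, Gronwall's lemma bounds $\iint|\xi|f_n$, and hence $b_n$, on $[0,T]$ uniformly in $n$. The last computation in the proof of Lemma \ref{l:basic} and \eqref{Mf} then bound $\iint(f_n+f_n^2)\cosh\sigma\xi$. The weight $x^2$ is treated in the same way, so $\cN(f_n(t))$ is bounded uniformly in $n$.

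Thus $(\partial_t+\xi\partial_x)f_n=g_n+\partial_\xi g_n'$, with $f_n,g_n,g_n'$ bounded in $L^2$. Under these conditions the averaging lemma \cite{DL} states that $\int f_n\psi\,d\xi$ is bounded in $H^{1/4}_{loc}$ for every $\psi\in C_c^\infty(\R)$. Together with the moment bounds, this shows that a subsequence of $(\rho_n,m_n)$ converges in $L^1((0,T)\times\R)$ and a.e., for all $T$. So the delayed Maxwellians converge in $L^1$, and the delayed coefficients converge in $L^1_tL^\infty_x$. The weak $L^2$ limit of $f_n$ solves \eqref{bgk} and inherits the bound on $\cN$. Its continuity in $L^1$ follows from Duhamel's formula.\qed

\subsection{Proof of Lemma \ref{l:theta}}\label{A2}

Put $\lambda=k\zeta$ and $c_p=p^{3/2}e^{-\kappa/2}=p+O(k^4)$. Then $\Theta_U=(\eta/\rho)\vartheta$, where
\[
\vartheta=p+\lambda-c_p\,e^{\lambda-\lambda^2/(2p)} .
\]

(a) The integrals of $\frac\eta\rho(p+k\zeta)M_U$ against $1,\zeta,\zeta^2$ are $p\eta$, $k\eta$, $p\eta$. Those of $h'(M_U)M_U=p\,h(M_U)$ are $p\eta$, $k\eta$, $(1+k^2/p)\eta$. They coincide by \eqref{pk}.

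(b) The function $e^{\lambda-\lambda^2/(2p)}$ has a uniformly bounded third derivative, and its Taylor polynomial of degree two is $1+\lambda+\kappa\lambda^2/(2p)$. Hence
\[
|\vartheta|\le C\big(k^4+k^2|\lambda|+k^2\lambda^2+|\lambda|^3\big),\qquad|\partial_\zeta\vartheta|\le Ck\big(k^2+k^2|\lambda|+\lambda^2\big),
\]
and (b) follows.

(d) Let $l=249-|\zeta|+\zeta^2/2$, so that $P_U/e=M_Ue^l$. Note that $l\ge20\la\zeta\ra$ and $l\ge c\la\zeta\ra^2$. Write
\[
h'(P_U/e)-h'(M_U)=\frac\eta\rho\Delta,\qquad\Delta=c_p\,e^{\lambda-\lambda^2/(2p)}(e^{\kappa l}-1).
\]
We claim that, for small $k$,
\begin{equation}\label{key}
\vartheta/\Delta\le\min\{0.41,\,C\lambda^{-2}\}.
\end{equation}
For $\lambda\le-2$ we have $\vartheta<0$. For $\lambda\ge1$ we have $\vartheta\le2+\lambda$ and $\Delta\ge ce^{\lambda/2}$. For $|\lambda|\le1$ we have $\Delta\ge ck^2\la\zeta\ra^2$, so $\vartheta/\Delta\le C(k+|\lambda|)$ by (b). It remains to obtain the bound $0.41$ for $\lambda$ in a fixed compact subset of $\R\setminus\{0\}$. There, uniformly as $k\to0$,
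\[
\frac\vartheta\Delta\to\frac{(1+\lambda)e^{-\lambda}-e^{-\lambda^2/2}}{1-e^{-\lambda^2/2}} .
\]
This limit is at most $2/5$. Indeed, the function $\frac25+\frac35e^{-\lambda^2/2}-(1+\lambda)e^{-\lambda}$ vanishes at $0$. Its derivative is $\lambda e^{-\lambda}\big(1-\frac35e^{\lambda-\lambda^2/2}\big)$, which has the sign of $\lambda$ because $\sqrt e<5/3$. This proves \eqref{key}. Since
\[
h'(P_U)-h'(N_U)=\tfrac12\big(h'(P_U)-h'(M_U)\big)\ge\tfrac12(\eta/\rho)\Delta,
\]
we obtain (d).

(c) If $|U-U'|\le1$, then $M_Ue^l\le P_{U'}\le eP_U$ and $M_{U'}\ge M_Ue^{-\la\zeta\ra}\ge M_Ue^{-l/20}$. Hence $eP_U\ge N_{U'}\ge\sqrt{P_{U'}M_{U'}}\ge2M_U$. Moreover,
\[
h'(N_{U'})-h'(M_U)\ge\frac12h'(M_U)\Big(e^{\kappa l}-1-\frac{\kappa l}{20}\Big)\ge\frac{19}{40}\,\frac\eta\rho\Delta .
\]
Since $0.41\cdot40/19<0.9$, the last assertion follows from \eqref{key}.\qed

\end{document}
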